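\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}{Proposition}[section]
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\numberwithin{equation}{section}

\begin{document}

\title[Shrinkers with $B^\perp\ge0$]{K\"ahler-Ricci Shrinkers with Nonnegative Orthogonal Bisectional Curvature via Integration by Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Li and Ni that a complete gradient shrinking K\"ahler-Ricci soliton with nonnegative orthogonal bisectional curvature is compact unless its universal cover has a Euclidean factor. No curvature bound is assumed. One integral inequality shows both that the Ricci tensor is nonnegative and that its kernel is parallel. One integral formula for the soliton flow, applied twice, shows that the potential is bounded when the Ricci tensor is positive.
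\end{abstract}

\maketitle

\section{Introduction}

A K\"ahler manifold $(M^n,g,J)$ has \emph{nonnegative orthogonal bisectional curvature}, written $B^\perp\ge0$, if $R(X,\bar X,Y,\bar Y)\ge0$ whenever $X,Y\in T'_xM$ are orthogonal. The compact irreducible examples were determined by Gu and Zhang \cite{GZ}. In general the condition does not force the Ricci curvature to be nonnegative.

By a \emph{K\"ahler-Ricci shrinker} we mean a complete connected K\"ahler manifold with a smooth function $f$ such that, after scaling,
\[
\Ric+\nabla^2f=\tfrac12 g .
\]
The Hessian of $f$ is then $J$-invariant, so $\nabla f$ is real holomorphic. The purpose of this note is to give a simpler proof of the following result of Li and Ni \cite{LN}, which was also obtained by S.~Zhang \cite{Zh}.

\begin{theorem}\label{thm:1}
A K\"ahler-Ricci shrinker with $B^\perp\ge0$ is compact, provided that its universal cover has no factor $\mathbb C$.
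\end{theorem}

As in those papers, the known results on compact manifolds then give the classification.

\begin{theorem}\label{thm:2}
The universal cover of a K\"ahler-Ricci shrinker with $B^\perp\ge0$ is holomorphically isometric to $N_1\times\cdots\times N_l\times\mathbb C^k$ for some compact irreducible Hermitian symmetric spaces $N_i$.
\end{theorem}

For nonnegative bisectional curvature these statements go back to Ni \cite{Ni}. The proofs in \cite{LN,Zh} have three stages. A localized maximum principle for the least Ricci eigenvalue, in the barrier sense, gives $\Ric\ge0$. The strong maximum principle for tensors \cite{Ha,NN} splits off the kernel of $\Ric$. Finally, the argument of Munteanu and Wang \cite{MW} gives $\Ric\ge c/f$ by a barrier from \cite{CLY}, then $\Scal\ge c\log f$ along flow lines, and then a contradiction by volume comparison and a bound on the average scalar curvature.

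Recently Xu and Zhang \cite{XZ} proved, using Fano fibrations and the positivity of direct images, that every K\"ahler-Ricci shrinker with $\Ric\ge0$ is the product of $\mathbb C^k$ and a compact shrinker. Shi and Xu \cite{SX} found an analytic proof, and also a direct proof of compactness when $\Ric$ is in addition positive at a point. Both proofs of the splitting analyze the limit of $e^{-t}f\circ\phi_t$ and its complex Hessian, where $\phi_t$ is the flow of $\nabla f$. To reach Theorem \ref{thm:1} by this route one still needs the first stage above.

Our proof has two steps. First we integrate a differential inequality for the smooth function $\log\det(I+e^{-\beta\Ric})$ and let $\beta\to\infty$. This replaces the first two stages together. Next, when $\Ric>0$, two integrations by parts show that $f\circ\phi_t$ increases almost everywhere to a finite constant. So $f$ is bounded and $M$ is compact. Beyond the standard facts on shrinkers recalled below, the only result used from the theory of PDE is the scalar mean value inequality. There is no barrier, tensor maximum principle, curvature estimate at infinity or limit metric.

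Several ingredients are borrowed. The way $B^\perp\ge0$ enters \eqref{eq:sym} extends the computation of \cite{LN,Zh} for the least eigenvalue, by the symmetrization familiar from the Bochner formula for $(1,1)$-forms \cite{HSW}. Test function proofs of scalar strong maximum principles are well known (see \cite{BP}), as is weighted integration of curvature equations on solitons (see \cite{PW}). Integrating the pulled-back metric against $e^{-f}\Ric$ at finite time, as in \eqref{eq:energy}, is due to Shi and Xu \cite{SX}, which is the closest work to our second step. The statement of Proposition \ref{prop:3} is contained in \cite{XZ,SX}. What we add is the inequality \eqref{eq:key} and the short passage from \eqref{eq:energy} to a bound on $f$. The results of \cite{LN} on isotropic curvature and on ancient solutions are not considered here.

\section{Proof of Theorem \ref{thm:1}}

Throughout, $n$ is the complex dimension, while $\nabla$, $\Delta$ and $\Scal$ are the Riemannian ones. The operator $\Delta_f=\Delta-\nabla_{\nabla f}$ is symmetric with respect to $d\mu=e^{-f}dV$. After a constant is added to $f$, the usual soliton identities (see \cite{CZ,MW,Zh}) read
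\begin{gather}
\Scal+|\nabla f|^2=f,\qquad \Delta_ff=n-f,\qquad \Div(e^{-f}\Ric)=0,\label{eq:basic}\\
\Delta_fR_{i\bar j}=R_{i\bar j}-2R_{i\bar jp\bar q}R_{q\bar p}.\label{eq:ric}
\end{gather}
We use two facts valid on every shrinker. By \cite{Ch}, $\Scal\ge0$, so $\Scal$ and $|\nabla f|^2$ both lie between $0$ and $f$. By \cite[Theorem 1.1 and Corollary 1.1]{CZ}, $f$ is proper and $\int_Mf^m\,d\mu<\infty$ for every $m\ge0$.

Fix a smooth $\eta:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $L\ge1$ the function $\chi=\eta(f/L)$ has compact support, and \eqref{eq:basic} gives
\begin{equation}\label{eq:cut}
|\nabla\chi|+|\Delta_f\chi|\le C\,\mathbf 1_{\{f\ge L\}}
\end{equation}
with $C$ independent of $L$.

Let $A$ be the Ricci tensor regarded as a Hermitian endomorphism of $T'M$, with eigenvalues $\lambda_1,\dots,\lambda_n$. For $\beta\ge1$ define the smooth function and the smooth endomorphism
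\[
U_\beta=\log\det(I+e^{-\beta A}),\qquad P_\beta=(I+e^{\beta A})^{-1},
\]
and put
\[
\nu=\Big(\sum_{\lambda_i<0}\lambda_i^2\Big)^{1/2},\qquad
h_\beta=\sum_{\lambda_i>0}\beta\lambda_ie^{-\beta\lambda_i}.
\]
Note that $0\le h_\beta\le n$ and that $h_\beta\to0$ at every point as $\beta\to\infty$. The curvature hypothesis of Theorem \ref{thm:1} is used only in the following computation.

\begin{prop}\label{prop:1}
On a K\"ahler-Ricci shrinker with $B^\perp\ge0$,
\begin{equation}\label{eq:key}
\Delta_fU_\beta\ge|\nabla P_\beta|^2+\beta\nu^2-h_\beta .
\end{equation}
\end{prop}

\begin{proof}
Write $P_\beta=\psi(A)$ with $\psi(s)=(1+e^{\beta s})^{-1}$, so that $-\beta\le\psi'\le0$. Since $dU_\beta=-\beta\tr(P_\beta\nabla A)$,
\[
\Delta_fU_\beta=-\beta\langle\nabla P_\beta,\nabla A\rangle-\beta\tr(P_\beta\,\Delta_fA).
\]
At a given point take a unitary frame which diagonalizes $A$, and let $\psi_i=\psi(\lambda_i)$. The rule for differentiating a function of a Hermitian matrix \cite[Theorem V.3.3]{Bh} says that
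\[
(\nabla P_\beta)_{i\bar j}=c_{ij}(\nabla A)_{i\bar j},\qquad c_{ij}=\frac{\psi_i-\psi_j}{\lambda_i-\lambda_j},
\]
where $c_{ij}=\psi'(\lambda_i)$ if $\lambda_i=\lambda_j$. As $-\beta\le c_{ij}\le0$, we have $-\beta c_{ij}\ge c_{ij}^2$. Hence $-\beta\langle\nabla P_\beta,\nabla A\rangle\ge|\nabla P_\beta|^2$.

Next, \eqref{eq:ric} and $\sum_jR_{i\bar ij\bar j}=\lambda_i$ give
\begin{equation}\label{eq:sym}
-\tr(P_\beta\,\Delta_fA)=\sum_i\psi_i(2\lambda_i^2-\lambda_i)
+\sum_{i\ne j}R_{i\bar ij\bar j}(\psi_i-\psi_j)(\lambda_j-\lambda_i).
\end{equation}
The second sum is nonnegative because $B^\perp\ge0$ and $\psi$ is decreasing. In the first sum, a term with $\lambda_i\le0$ is at least $\lambda_i^2$, since $\psi_i\ge\frac12$. A term with $\lambda_i>0$ is at least $-\lambda_ie^{-\beta\lambda_i}$.
\end{proof}

Integrating \eqref{eq:key} controls the sign and the kernel of $\Ric$ at the same time.

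\begin{prop}\label{prop:2}
On a K\"ahler-Ricci shrinker with $B^\perp\ge0$, the Ricci tensor is nonnegative and its kernel is a parallel subbundle.
\end{prop}

\begin{proof}
We have $0\le U_\beta\le n(1+\beta\nu)$, and $|\Delta_f\chi^4|\le C\chi^2\mathbf 1_{\{f\ge L\}}$ by \eqref{eq:cut}. Thus \eqref{eq:key} and Young's inequality give
\[
\int_M\chi^4\big(|\nabla P_\beta|^2+\beta\nu^2-h_\beta\big)d\mu
\le\int_MU_\beta\,\Delta_f\chi^4\,d\mu
\le\frac\beta2\int_M\chi^4\nu^2d\mu+C\beta\,\mu\{f\ge L\}.
\]
Absorb the first term on the right and let $L\to\infty$ to obtain
\[
\int_M\Big(|\nabla P_\beta|^2+\frac\beta2\nu^2\Big)d\mu\le\int_Mh_\beta\,d\mu .
\]
By dominated convergence the right side tends to $0$ as $\beta\to\infty$. Hence $\nu\equiv0$, that is, $\Ric\ge0$. Consequently $2P_\beta$ converges pointwise and boundedly to the orthogonal projection $\Pi$ onto $\ker A$. Since $\nabla P_\beta\to0$ in $L^2(\mu)$, we get $\nabla\Pi=0$ in the sense of distributions.

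It remains to see that $\Pi$ is smooth. Its trace $\dim\ker A$ equals a constant $k$ almost everywhere, so it is at least $k$ everywhere by semicontinuity. The functions $w_\beta=U_\beta-k\log2$ converge pointwise and boundedly to $(\dim\ker A-k)\log2$, and $\Delta_fw_\beta\ge-h_\beta$. On a coordinate ball $B$ centered at any point $x$, the mean value inequality \cite[Theorem 9.20]{GT} gives
\[
w_\beta(x)\le C_B\big(\|w_\beta\|_{L^{2n}(B)}+\|h_\beta\|_{L^{2n}(B)}\big)\longrightarrow0 .
\]
So $\dim\ker A=k$ everywhere. Therefore $\Pi$ is smooth and parallel.
\end{proof}

The second step makes no assumption on $B^\perp$.

\begin{prop}\label{prop:3}
A K\"ahler-Ricci shrinker with $\Ric>0$ is compact.
\end{prop}

\begin{proof}
The flow $\phi_t$ of $\nabla f$ exists for all time, since $f$ is proper and $|\nabla f|^2\le f$. For $t\ge0$ put $g_t=\phi_t^*g$ and $u_t=f\circ\phi_t$. All derivatives, norms and traces below refer to $g$. The flow preserves $\nabla f$, so
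\begin{equation}\label{eq:u}
du_t=g_t(\nabla f,\cdot),\qquad
\partial_tu_t=\langle\nabla f,\nabla u_t\rangle=g_t(\nabla f,\nabla f)\ge0 .
\end{equation}
Also $\partial_tg_t=2\phi_t^*\nabla^2f\le g_t$. Hence $g_t\le e^tg$ and $|\nabla u_t|\le e^t\sqrt f$.

As $\phi_t$ is holomorphic, $\phi_t^*$ commutes with $\partial\bar\partial$. In other words, $\phi_t^*\nabla^2f$ is the $J$-invariant part of $\nabla^2u_t$. For every compactly supported, Lipschitz, $J$-invariant symmetric $2$-tensor $T$ we therefore have
\begin{equation}\label{eq:T}
\frac d{dt}\int_M\langle T,g_t\rangle\,dV=2\int_M\langle T,\nabla^2u_t\rangle\,dV=-2\int_M\langle\Div T,du_t\rangle\,dV .
\end{equation}
We apply this twice.

First take $T=\chi e^{-f}\Ric$, whose divergence is $e^{-f}\Ric(\nabla\chi,\cdot)$ by \eqref{eq:basic}. Since $0<\Ric\le fg$, the right side of \eqref{eq:T} has absolute value at most $Ce^t\int_{\{f\ge L\}}f^{3/2}d\mu$. Integrating in $t$ and letting $L\to\infty$, we find
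\begin{equation}\label{eq:energy}
\int_M\langle\Ric,g_t\rangle\,d\mu=\int_M\Scal\,d\mu<\infty .
\end{equation}
Fix $a>0$ and let $D=\{f<a\}$. On the compact set $\overline D$ the tensor $e^{-f}\Ric$ has a positive lower bound, so
\begin{equation}\label{eq:local}
\int_D\tr g_t\,dV\le C_a\qquad\text{for all }t\ge0 .
\end{equation}

Now take $T=\max(a-f,0)\,g$. By \eqref{eq:u}, formula \eqref{eq:T} becomes
\[
\frac d{dt}\int_D(a-f)\tr g_t\,dV=2\int_D\partial_tu_t\,dV .
\]
Together with \eqref{eq:local} this gives
\begin{equation}\label{eq:finite}
\int_0^\infty\!\!\int_D\partial_tu_t\,dV\,dt\le\tfrac12\,aC_a .
\end{equation}
Thus the increasing limit $u_\infty=\lim_{t\to\infty}u_t$ is integrable on $D$, and $u_t\to u_\infty$ in $L^1(D)$.

By \eqref{eq:u} and the Cauchy-Schwarz inequality for $g_t$, we have $|\nabla u_t|^2\le(\tr g_t)\,\partial_tu_t$. Hence
\[
\Big(\int_D|\nabla u_t|\,dV\Big)^2\le C_a\int_D\partial_tu_t\,dV .
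\]
By \eqref{eq:finite} the right side tends to $0$ along a sequence $t_j\to\infty$, so $\nabla u_\infty=0$ on $D$ in the sense of distributions. Since $a$ is arbitrary and $M$ is connected, $u_\infty$ is almost everywhere equal to a finite constant. But $f=u_0\le u_\infty$. So the continuous proper function $f$ is bounded, and $M$ is compact.
\end{proof}

Theorem \ref{thm:1} is the case $k=0$ of the next statement.

\begin{corollary}\label{cor}
The universal cover $\tilde M$ of a K\"ahler-Ricci shrinker with $B^\perp\ge0$ is holomorphically isometric to $N\times\mathbb C^k$, where $N$ is a point or a compact K\"ahler-Ricci shrinker with $\Ric>0$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop:2} to the shrinker $\tilde M$. De Rham's theorem gives a K\"ahler product $\tilde M=N\times N'$ with $\Ric>0$ on $N$ and $\Ric=0$ on $N'$. Restricting $f$ to a slice makes each factor a shrinker. So $N$ is compact by Proposition \ref{prop:3}.

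On $N'$ we have $\nabla^2f=\frac12g$. Hence $\phi_t^*g=e^tg$ and $|\Rm|(x)=e^t|\Rm|(\phi_t(x))$. As $t\to-\infty$ the point $\phi_t(x)$ stays in the compact set $\{f\le f(x)\}$, so $N'$ is flat. Being complete and simply connected, it is $\mathbb C^k$.
\end{proof}

For the classification we identify the compact factor as in \cite{Zh}, using two results on compact manifolds. By \cite[Theorem 1.3]{GZ}, and by uniformization in dimension one, a compact, simply connected, irreducible K\"ahler manifold with $B^\perp\ge0$ is either holomorphically isometric to a Hermitian symmetric space or biholomorphic to some $\mathbb P^m$. By \cite{TZ}, a compact complex manifold carries at most one K\"ahler-Ricci shrinker metric up to automorphisms and scaling. On $\mathbb P^m$ this is the Fubini-Study metric.

\begin{proof}[Proof of Theorem \ref{thm:2}]
Let $N_1,\dots,N_l$ be the irreducible de Rham factors of the manifold $N$ in Corollary \ref{cor}. Each is a compact, simply connected K\"ahler-Ricci shrinker with $B^\perp\ge0$. By the two results just quoted, each is Hermitian symmetric.
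\end{proof}

\end{document}
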